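\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Ri}{{\bf R}}
\newcommand{\Ni}{{\bf N}}
\newcommand{\Zi}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cb}{{\cal B}}
\newcommand{\proof}{\noindent{\bf Proof}\hspace{8pt}}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\begin{document}

\begin{center}
{\Large\bf The local Weyl law for}\\[2mm]
{\Large\bf degenerate elliptic operators}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H=-\nabla\cdot C\,\nabla$ act, with Dirichlet conditions, on a bounded open subset of $\Ri^d$.
We assume only that the symmetric positive matrix $C$ is locally integrable and that
$C^{-1}\in L_q$ for some $q\geq1$.

The main result is that the heat kernel satisfies
\[
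\lim_{t\to0}t^{d/2}K_t(x\,;x)=(4\pi)^{-d/2}(\det C(x))^{-1/2}
\]
at almost every point, and that the spectral function obeys the corresponding Weyl law, whenever
$d\leq6$, or $d\geq7$ and $q>q_d=d(d-4)/(4(d-2))$.
This is less than half the exponent $d/2$ in the theorem of Birman and Solomyak, and $H$ may have
essential spectrum.
The proof combines a Nash inequality with a remainder and an estimate of the resolvent on the set
where the maximal function of $C^{-1}$ is bounded.

The exponent $q_d$ cannot be lowered.
If $1\leq q<q_d$ then, for a generic bounded scalar coefficient, $K_t(x\,;x)=\infty$ for all $t>0$
and almost all $x$.
\end{abstract}

\section{Introduction}\label{S1}

Weyl's law has a global and a local form.
Let $\Omega$ be a bounded open subset of $\Ri^d$, $d\geq2$, and let
\begin{equation}
H=-\sum^d_{i,j=1}\partial_i\,c_{ij}\,\partial_j
\label{e1.1}
\end{equation}
act on $L_2(\Omega)$ with Dirichlet boundary conditions.
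The matrix $C=(c_{ij})$ is real, symmetric and positive-definite almost everywhere.
The global law gives the growth of the number of eigenvalues below $\lambda$.
The local law, which goes back to Carleman \cite{Car} and G{\aa}rding \cite{Gar}, concerns the
diagonal value $e(x\,;\lambda)$ of the kernel of the spectral projection.
It states that
\begin{equation}
\lim_{\lambda\to\infty}\lambda^{-d/2}\,e(x\,;\lambda)=(2\pi)^{-d}\,\omega_d\,(\det C(x))^{-1/2}
\label{e1.2}
\end{equation}
with $\omega_d$ the volume of the unit ball.
By Karamata's Tauberian theorem this is equivalent to the property
\begin{equation}
\lim_{t\to0}t^{d/2}\,K_t(x\,;x)=(4\pi)^{-d/2}(\det C(x))^{-1/2}
\label{e1.3}
\end{equation}
of the kernel $K$ of the semigroup $S_t=e^{-tH}$.
Smoothness of the coefficients is not needed for either law.
If $C$ and $C^{-1}$ are bounded then (\ref{e1.3}) follows at each Lebesgue point of $C$ from
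Nash's continuity theorem \cite{Nash} and a change of scale.
The problem we address is how much degeneracy the local law can tolerate.

Two kinds of degeneracy have been studied.
In the first the coefficients vanish, or diverge, in a prescribed way on a submanifold.
Then one can obtain precise, and often non-classical, asymptotics (see \cite{CDT} \cite{FH} for
recent results and references).
In the second there is no structure, the degeneracies may be dense, and one only supposes that
\begin{equation}
\|C\|\in L_{1,{\rm loc}}(\Omega)\qquad\mbox{and}\qquad\|C^{-1}\|\in L_q(\Omega)
\label{e1.4}
\end{equation}
for some $q\in[1,\infty\rangle$.
Birman and Solomyak \cite{BS} proved the global law under (\ref{e1.4}) with $q>d/2$.
If $q<d/2$ the spectrum need not be discrete and the global law can fail completely.

Pointwise information on operators of the second kind is usually drawn from regularity theory,
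and this requires in addition that $\|C\|\in L_p$ for suitable $p$.
The elliptic Harnack inequality holds if $1/p+1/q<2/(d-1)$.
This improvement of Trudinger's condition \cite{Tru} is due to Bella and Sch\"affner \cite{BeS1}
and is optimal for $d\geq3$ \cite{AAKT}.
The parabolic theory has mainly been developed for the related problem of large time asymptotics
in an ergodic medium.
There the local limit theorem was proved for $1/p+1/q<2/d$ in \cite{ADS} \cite{CD} and, on the
lattice, for $1/p+1/q<2/(d-1)$ and $q>d/2$ in \cite{BeS2}.
Mourrat and Otto \cite{MO} derived on-diagonal upper bounds for bounded conductances and $q>d$
from anchored Nash inequalities (see also \cite{ACSY}).
Some hypothesis is necessary, because traps can slow the decay of the kernel \cite{BBHK}, and
Biskup and Boukhadra \cite{BB} asked for moment conditions which exclude this whatever the
correlations.
All the ranges just quoted lie within $q>d/2$.

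In this paper we find the critical exponent for the local law.
It is not $d/2$.
Set
\begin{equation}
q_d=\frac{d\,(d-4)}{4\,(d-2)}\quad\mbox{if }d\geq5
\qquad\mbox{and}\qquad q_d=0\quad\mbox{if }d\leq4\;.
\label{e1.5}
\end{equation}
We prove in Theorem~\ref{t5.1} that {\it if $(\ref{e1.4})$ holds with $q\geq1$ and $q>q_d$ then
$(\ref{e1.2})$ and $(\ref{e1.3})$ are valid for almost all $x\in\Omega$}.
In fact $K_t(x\,;\cdot\,)$ is asymptotic in $L_2$ to the Gaussian with the frozen coefficients
$C(x)$.
Conversely we prove in Theorem~\ref{t7.1} that {\it if $1\leq q<q_d$ then there are bounded scalar
coefficients which satisfy $(\ref{e1.4})$ and for which $K_t(x\,;x)=\infty$ for all $t>0$ and
almost all $x$}.
Now $q_5=5/12$, $q_6=3/4$ and $q_7=21/20$.
Therefore integrability of $C$ and $C^{-1}$ implies the local Weyl law if, and only if, $d\leq6$.
The single value $q=q_d$, for $d\geq7$, is not decided.

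The origin of the exponent can be seen heuristically.
A ball of radius $\ell$ on which $C=\ell^2I$ holds the diffusion for a time of order one.
It carries a normalized mode which has size $\ell^{d/2}r^{2-d}$ at distance $r$.
Thus the mode is large on a set of volume $\ell^{d^2/(2d-4)}$.
On the other hand the ball contributes $\ell^{d-2q}$ to the integral of $\|C^{-1}\|^q$.
The two powers agree exactly when $q=q_d$.

The proof has to deal with two obstacles.
First, $S_t$ need not map $L_2$ into $L_\infty$, so no Nash inequality of the usual form is
available.
In Section~\ref{S2} we derive an inequality with a remainder which records the mass in the possible
traps.
In Section~\ref{S3} we show that the remainder is negligible for almost every starting point.
Secondly, solutions need not be continuous, so convergence of the rescaled operators gives no
direct information at a point.
The substitute for continuity is a concentration estimate which we prove, together with the upper
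bounds, in Section~\ref{S4}.
The Weyl law follows in Section~\ref{S5}.
In Section~\ref{S6} we show that for bounded coefficients the hypotheses are only needed near the
points under consideration, and Section~\ref{S7} contains the counterexamples.

\section{Preliminaries}\label{S2}

Until the end of Section~\ref{S5} the set $\Omega$ is bounded and (\ref{e1.4}) holds with $q\geq1$.
Functions are real-valued and are extended by zero outside $\Omega$.
This applies in particular to $\nu=\|C^{-1}\|$.
The letter $a$ stands for a positive constant which can change from one occurrence to the next.
It never depends on the scale parameters $j$, $k$, $l$, $n$.

Set $\Gamma(\varphi)=\nabla\varphi\cdot C\,\nabla\varphi$ and $h(\varphi)=\int\Gamma(\varphi)$ for
$\varphi\in C_c^\infty(\Omega)$.
One has
\begin{equation}
|\nabla\varphi|\leq\nu^{1/2}\,\Gamma(\varphi)^{1/2}
\qquad\mbox{and hence}\qquad
\|\nabla\varphi\|_1\leq\|\nu\|_1^{1/2}\,h(\varphi)^{1/2}\;.
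\label{e2.1}
\end{equation}
It follows that $h$ is closable.
We use the same symbol for the closure.
It is a Dirichlet form, $D(h)\subseteq W^{1,1}(\Ri^d)$, and the integral formula for $h$ and
(\ref{e2.1}) persist on $D(h)$.
Moreover, $D(h)$ contains the Lipschitz functions with compact support in $\Omega$ and its bounded
elements form an algebra (see \cite{FOT}, Section~1.4).
We define $H$ to be the associated self-adjoint operator.
The semigroup $S$ and the resolvents
\[
R_n=(I+4^{-n}H)^{-1}=4^n\int^\infty_0dt\,e^{-4^nt}\,S_t\;,\qquad n\geq0\;,
\]
are positivity preserving and contractive on each $L_p$-space.

Since the existence of a kernel is part of the problem we define the diagonal values without
presupposing it.
Let $\{e_i\}$ be an orthonormal basis of $L_2(\Omega)$.
For each bounded operator $B$ set
\[
[B](x)=\Big(\sum_i|(Be_i)(x)|^2\Big)^{1/2}\in[0,\infty]\;.
\]
The integral of $[B]^2$ over a set $F$ is the trace of $\one_FBB^*\one_F$.
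So $[B]$ is independent of the basis, up to a null set, and $BB^*\leq B'B'^*$ implies
$[B]\leq[B']$.
Clearly $[B+B']\leq[B]+[B']$ and $|B\varphi|\leq[B]\,\|\varphi\|_2$ almost everywhere.
Conversely, if $|B\varphi|\leq\kappa\,\|\varphi\|_2$ almost everywhere on $F$ for each $\varphi$
then $[B]\leq\kappa$ almost everywhere on $F$.
This is seen by testing with the finite rational combinations of the $e_i$.

Let $P_\lambda$ be the spectral projection of $H$ for the interval $[0,\lambda\rangle$.
Define $e(x\,;\lambda)$ as the supremum of $[P_\mu](x)^2$ over the rational $\mu\leq\lambda$ and set
\[
K_t(x\,;x)=\int^\infty_0ds\,e^{-s}\,e(x\,;s/t)\;.
\]
Then $e(x\,;\lambda)$ increases with $\lambda$ and $K_t(x\,;x)$ decreases with $t$.
By integrating over arbitrary sets one finds that $e(x\,;\lambda)=[P_\lambda](x)^2$ and
$K_{2t}(x\,;x)=[S_t](x)^2$ almost everywhere, for each $\lambda$ and $t$.
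Thus the definitions agree with the usual ones if the kernels are continuous.

The following stability property will be used twice.

\begin{lemma}\label{l2.1}
Let $\Omega_0$ be $\Ri^d$ or an open cube, and let $C_0$ and $C_0^{-1}$ be bounded on $\Ri^d$.
Let $\Omega_n\subseteq\Omega_0$ be bounded open sets which eventually contain each compact subset
of $\Omega_0$.
Suppose that $C_n$ satisfies $(\ref{e1.4})$ on $\Omega_n$, that $C_n=C_0$ elsewhere, and that
$C_n^{\pm1/2}\to C_0^{\pm1/2}$ in $L_{2,{\rm loc}}(\Ri^d)$.
Then the corresponding semigroups, extended by zero, converge strongly on $L_2(\Omega_0)$.
\end{lemma}
\proof
Fix $\varphi\in L_2(\Omega_0)$ and set $w_n=(I+H_n)^{-1}\one_{\Omega_n}\varphi$ and
$F_n=C_n^{1/2}\nabla w_n$.
Then $\|w_n\|_2^2+\|F_n\|_2^2=(\varphi,w_n)$.
Let $(w,F)$ be the weak limit of a subsequence.
Since $\nabla w_n=C_n^{-1/2}F_n$ one has $\nabla w=C_0^{-1/2}F$.
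Hence $w$ lies in $W^{1,2}(\Ri^d)$ and vanishes outside $\Omega_0$, so $w\in W^{1,2}_0(\Omega_0)$.
In addition $(w,\psi)+(F,C_0^{1/2}\nabla\psi)=(\varphi,\psi)$ for $\psi\in C_c^\infty(\Omega_0)$.
Therefore $w=(I+H_0)^{-1}\varphi$ and $\|w\|_2^2+\|F\|_2^2=(\varphi,w)$.
So the norms converge and $w_n\to w$ strongly.
Finally $e^{-t\lambda}$ is a uniform limit, for $\lambda\geq0$, of polynomials in
$(1+\lambda)^{-1}$ without constant term.
\qed

Next we turn to the Nash inequality.
Let $\langle f\rangle_Q$ denote the mean of $f$ over a cube $Q$.
Let $A_jf$ be the function which equals $\langle f\rangle_Q$ on each dyadic cube $Q$ of side
$2^{-j}$.
The $L_1$-Poincar\'e inequality and (\ref{e2.1}) give
\begin{equation}
|A_{j+1}f-A_jf|\leq a\,2^{-j}\,(A_j\nu)^{1/2}\,(A_j\Gamma(f))^{1/2}
\label{e2.2}
\end{equation}
for $f\in D(h)$.
Note that $\|A_j\Gamma(f)\|_1=h(f)$.
Further let $(Mf)(x)$ be the supremum of $\langle|f|\rangle_Q$ over all closed cubes, with sides
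parallel to the axes, which contain $x$.
The Hardy--Littlewood theorem gives
\begin{equation}
|\{M\nu>s\}|\leq a\,s^{-q}\qquad\mbox{for all }s>0\;.
\label{e2.3}
\end{equation}

Fix $\eta\in\langle0,1\rangle$.
For $n,k\geq0$ define $\cb_{n,k}$ as the set of dyadic cubes $Q$ of side $2^{-n-k}$ with
\[
\langle\nu\rangle_Q>4^{(1-\eta)k}\;.
\]
These are the cubes which might retain the diffusion for a time $4^{-n}$.

\begin{lemma}\label{l2.2}
If $f\in D(h)$ is non-negative and $n,l\geq0$ then
\[
\|f\|_2\leq\|A_{n+l}f\|_2+a\,2^{-\eta l}\,(4^{-n}h(f))^{1/2}
+2^d\Big(\sum_{k\geq l}\sum_{Q\in\cb_{n,k}}|Q|^{-1}(f,\one_Q)^2\Big)^{1/2}
\]
where $a$ depends only on $d$ and $\eta$.
\end{lemma}
\proof
We use a stopping argument of Calder\'on--Zygmund type.
Let $\chi_k$ be the characteristic function of the complement of the union of the cubes in
$\cb_{n,k}$ and set
\[
g=\sum_{k\geq l}\chi_k\,|A_{n+k+1}f-A_{n+k}f|\;.
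\]
Then $\|g\|_2\leq a\sum_{k\geq l}2^{-n-\eta k}h(f)^{1/2}$ by (\ref{e2.2}).
For almost all $y$ one has $(A_jf)(y)\to f(y)$ and $(M\nu)(y)<\infty$.
Such a point lies in only finitely many cubes of $\bigcup_{k\geq l}\cb_{n,k}$.
If it lies in none then $f(y)\leq(A_{n+l}f)(y)+g(y)$.
Otherwise let $Q\in\cb_{n,k}$ be the smallest.
Then
\[
f(y)\leq(A_{n+k+1}f)(y)+g(y)\leq2^d\,\langle f\rangle_Q+g(y)\;.
\]
In both cases $f\leq A_{n+l}f+g+2^d(\sum_Q\langle f\rangle_Q^2\one_Q)^{1/2}$ at $y$.
Now take $L_2$-norms.
\qed

\section{Resolvent estimates}\label{S3}

We intend to apply Lemma~\ref{l2.2} to a time average of $K_t(x\,;\cdot\,)$ with $t$ of order
$4^{-n}$.
Then $(f,\one_Q)$ is at most a multiple of $(R_n\one_Q)(x)$.
The purpose of this section is to control the resulting remainder as a function of~$x$.

Assume from now on that $q>q_d$ and set $D=d\vee3$.
Fix $b\in\langle1,2\rangle$ and $\eta\in\langle0,1\rangle$ such that
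\begin{equation}
b<D/(D-2)\qquad\mbox{and}\qquad d\,(2-b)/4<(1-\eta)\,q\;.
\label{e3.1}
\end{equation}
If $d\leq4$ one can take $b$ close to $2$.
If $d\geq5$ one can take $b$ close to $d/(d-2)$, since at this value $d(2-b)/4=q_d$.

For $N\in\Ni$ introduce the compact set
\[
G=G_N=\{x\in\Omega:(M\nu)(x)\leq N\mbox{ and }{\rm dist}(x,\Omega^{\rm c})\geq1/N\}\;.
\]
The union of the $G_N$ has full measure in $\Omega$.
We fix an $N$ for which $G$ is not empty and allow the constants to depend on it.
Choose $k_0\geq1$ with $4^{(1-\eta)k_0}\geq3^dN$ and define
\[
Z_n=\Big(\sum_{k\geq k_0}2^{kd}\sum_{Q\in\cb_{n,k}}(R_n\one_Q)^2\Big)^{1/2}\;.
\]

\begin{prop}\label{p3.1}
One has $\lim_{n\to\infty}Z_n(x)=0$ for almost all $x\in G$.
\end{prop}

The proof rests on two lemmas.
The first states that, when observed on $G$, the resolvent has the same smoothing effect as that of
the Laplacian, wherever the source is placed.
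It combines the classical truncation argument for Green's functions with Hedberg's splitting of a
potential \cite{Hed}.
The maximal function of $\nu$ was used earlier by Ba and Mathieu \cite{BM} to obtain a weighted
Sobolev inequality under integrability assumptions.

\begin{lemma}\label{l3.2}
If $\sigma\in L_2(\Omega)$ is non-negative then
\[
\int_G(R_n\sigma)^b\leq a\,2^{nd(b-1)}\,\|\sigma\|_1^b
\]
with $a$ independent of $\sigma$ and $n$.
\end{lemma}
\proof
Assume $\|\sigma\|_1=1$ and set $g=R_n\sigma$.
Then $\|g\|_1\leq1$.
Let $s=\tau\,2^{nd}$ with $\tau>0$ and set $v=(g-s)_+\wedge s$.
Then $v\in D(h)$ and
\[
h(v)=h(g,v)=4^n(\sigma-g,v)\leq4^ns\;.
\]
On $G$ one has $A_j\nu\leq N$ for all $j$.
We use this in (\ref{e2.2}) in two ways.

First, $A_{n+k}\Gamma(v)\leq2^{(n+k)d}\,4^ns$.
Hence $|A_{n+k+1}v-A_{n+k}v|\leq a\,2^{k(d-2)/2}\tau^{-1/2}s$ on $G$.
Since $A_nv\leq2^{nd}$ there is an $a_1>0$ such that
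\[
A_{n+m}v\leq\big(\tau^{-1}+a_1\,2^{m(D-2)/2}\,\tau^{-1/2}\big)\,s
\]
on $G$ for all $m\geq0$.
Suppose $\tau\geq\tau_0=4\vee(4a_1)^2$ and let $m$ be the largest integer with
$a_12^{m(D-2)/2}\tau^{-1/2}\leq1/4$.
Then $A_{n+m}v\leq s/2$ on $G$ and $4^{-m}\leq a\,\tau^{-2/(D-2)}$.

Secondly, summation of (\ref{e2.2}) over $j\geq n+m$ gives
\[
\|\one_G(v-A_{n+m}v)\|_2^2\leq a\,4^{-n-m}\,h(v)\leq a\,4^{-m}s\;.
\]
But $v-A_{n+m}v\geq s/2$ on $G\cap\{g>2s\}$.
Therefore
\[
|G\cap\{g>2s\}|\leq a\,4^{-m}s^{-1}\leq a\,2^{-nd}\,\tau^{-D/(D-2)}
\]
for $\tau\geq\tau_0$.
For $\tau\leq\tau_0$ the measure is at most $2^{-nd}\tau^{-1}$, because $\|g\|_1\leq1$.
Multiply by $s^{b-1}$ and integrate.
The integral converges since $1<b<D/(D-2)$.
\qed

Lemma~\ref{l3.2} is enough to estimate each $Z_n$ separately.
To sum over $n$ we must also discard the cubes which are too far from $G$ to be reached in time
$4^{-n}$.
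Let $W(y)$ be the distance from $y$ to $G$ in the maximum norm, and for $i\in\Zi$ set
$F_i=\{y\in\Omega:W(y)>2^{-i}\}$.

\begin{lemma}\label{l3.3}
There are $w_i\geq0$ with $\sum_{i\in\Zi}w_i<\infty$ such that
\[
(\one_G,R_n\one_{F_i})\leq4^{i-n}\,w_i
\]
for all $i\in\Zi$ and $n\geq0$.
\end{lemma}
\proof
There is a positive symmetric measure $\rho$ on $\Omega\times\Omega$ which represents the bilinear
form of $R_n$, and
\[
(\psi,(I-R_n)\psi)\geq2^{-1}\int d\rho(y,z)\,(\psi(y)-\psi(z))^2
\]
(see \cite{FOT}, Section~1.4).
The left hand side is at most $4^{-n}h(\psi)$ by spectral theory.
Hence $(\one_G,R_n\one_{F_i})\leq4^{-n}h(\psi)$ whenever $\psi\in D(h)$ equals one on $G$ and zero
on $F_i$.

Choose $i_0$ such that $\{W\leq2^{-i_0}\}\subset\Omega$.
For $i\geq i_0$ take $\psi_i=(2-2^{i+1}W)_+\wedge1$ and $w_i=4^{-i}h(\psi_i)$.
Then
\[
w_i\leq4\int_{\{2^{-i-1}<W<2^{-i}\}}\|C\|\;.
\]
These shells are disjoint and lie in a compact subset of $\Omega$, so the $w_i$ are summable.
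For $i<i_0$ take $w_i=4^{-i}h(\psi_{i_0})$ if $F_i$ is not empty, and $w_i=0$ otherwise.
Only finitely many of these terms are non-zero because $\Omega$ is bounded.
\qed

\noindent{\bf Proof of Proposition~\ref{p3.1}}\hspace{8pt}
Let $k\geq k_0$.
Call $Q\in\cb_{n,k}$ remote if $Q\cap\Omega\subseteq F_{n-dk}$ and close otherwise.
Write $Z_n^2=\sum_{k\geq k_0}(X_{n,k}^2+Y_{n,k}^2)$ where $X_{n,k}\geq0$ collects the remote cubes
of $\cb_{n,k}$ and $Y_{n,k}\geq0$ the close ones.

The cubes of $\cb_{n,k}$ are disjoint.
Hence $X_{n,k}\leq2^{kd/2}R_n\one_{F_{n-dk}}$ and Lemma~\ref{l3.3} gives
\begin{equation}
\sum_{n,k}\int_GX_{n,k}\leq\sum_{k\geq k_0}2^{kd/2}\,4^{-dk}\sum_{i\in\Zi}w_i<\infty\;.
\label{e3.2}
\end{equation}

Next consider a close cube $Q$.
The concentric cube with three times the side has $\nu$-mean larger than
$3^{-d}4^{(1-\eta)k}\geq N$.
So its closure does not meet $G$.
But $Q$ contains a point at which $W\leq2^{-n+dk}$.
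Consequently $Q$ is contained in
\[
V_{n,k}=\{M\nu>4^{(1-\eta)k}\}\cap\{2^{-n-k}<W\leq2^{-n+dk+1}\}\;.
\]
Moreover, Lemma~\ref{l3.2} gives $\int_G(R_n\one_Q)^b\leq a\,2^{-kd(b-1)}|Q|$.
Since $b<2$ the $l_2$-norm is dominated by the $l_b$-norm.
Therefore
\[
\int_GY_{n,k}^b\leq2^{kdb/2}\sum_{Q\;{\rm close}}\int_G(R_n\one_Q)^b
\leq a\,4^{kd(2-b)/4}\,|V_{n,k}|\;.
\]
For fixed $k$ each point belongs to at most $(d+1)k+1$ of the sets $V_{n,k}$.
It now follows from (\ref{e2.3}) and (\ref{e3.1}) that
\begin{equation}
\sum_{n,k}\int_GY_{n,k}^b\leq a\sum_{k\geq k_0}k\,4^{kd(2-b)/4}\,4^{-(1-\eta)qk}<\infty\;.
\label{e3.3}
\end{equation}

Finally $Z_n\leq\sum_kX_{n,k}+(\sum_kY_{n,k}^b)^{1/b}$.
Both terms tend to zero almost everywhere on $G$, by (\ref{e3.2}) and (\ref{e3.3}).
\qed

\section{Kernel bounds}\label{S4}

In this section we prove that at almost every point the kernel exists, has the Euclidean size and
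is concentrated at the Euclidean scale.

\begin{thm}\label{t4.1}
If $q>q_d$ then $\sup_{t\in\langle0,1]}t^{d/2}K_t(x\,;x)<\infty$ for almost all $x\in\Omega$.
\end{thm}
\proof
Let $F=\{x\in G:\sup_nZ_n(x)\leq L\}$.
By (\ref{e3.2}) and (\ref{e3.3}) these sets exhaust $G$, up to a null set, as $L\to\infty$.
Let $\sigma\in L_2(F)$ be non-negative with $\|\sigma\|_1=1$ and set
\[
m_n=2^{-nd/2}\,\|S_{4^{-n}}\sigma\|_2\;.
\]
The sequence $m_n$ is bounded, by $\|\sigma\|_2$.
Our aim is a bound which does not depend on $\sigma$.

Write $T=4^{-n}$ and $f=2\,T^{-1}\int^T_{T/2}dt\,S_t\sigma$.
Then $f\geq0$ and $\|f\|_1\leq1$.
Hence $\|A_{n+l}f\|_2\leq2^{(n+l)d/2}$.
Spectral theory gives
\[
\|S_T\sigma\|_2\leq\|f\|_2\qquad\mbox{and}\qquad T\,h(f)\leq a\,\|S_{T/4}\sigma\|_2^2\;.
\]
In addition $(f,\one_Q)\leq2e\,(\sigma,R_n\one_Q)$.
If $l\geq k_0$ it follows from Minkowski's inequality that the last term in Lemma~\ref{l2.2} is at
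most $a\,2^{nd/2}(\sigma,Z_n)\leq a\,2^{nd/2}L$.
Thus the lemma yields
\[
m_n\leq2^{ld/2}+a\,2^{-\eta l}\,m_{n+1}+a\,L\;.
\]
Fix $l\geq k_0$ such that $a\,2^{-\eta l}\leq1/2$ and take the supremum over $n$.
One obtains $m_n\leq\kappa$ with $\kappa$ independent of $n$ and $\sigma$.

By duality $|S_{4^{-n}}\varphi|\leq\kappa\,2^{nd/2}\|\varphi\|_2$ almost everywhere on $F$ for each
$\varphi\in L_2$.
Hence $[S_{4^{-n}}]\leq\kappa\,2^{nd/2}$ almost everywhere on $F$.
The theorem follows since $K_t(x\,;x)$ decreases with $t$ and $L$ and $N$ are arbitrary.
\qed

We can now introduce the kernel.
For $t=4^{-n}$ set $K_t(x\,;\cdot\,)=\sum_i(S_te_i)(x)\,e_i$.
Outside one null set of $x$ these functions belong to $L_2$, are non-negative, have integral at
most one and satisfy
\begin{equation}
K_{s+t}(x\,;\cdot\,)=S_sK_t(x\,;\cdot\,)\;.
\label{e4.1}
\end{equation}
Indeed each of the last three properties can be checked with countably many test functions.
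We use (\ref{e4.1}) to define $K_t(x\,;\cdot\,)$ for all $t>0$.
Then $(S_t\varphi)(x)=(K_t(x\,;\cdot\,),\varphi)$ almost everywhere for each $t$ and $\varphi$.
Moreover, for almost all $x$,
\begin{equation}
\|K_t(x\,;\cdot\,)\|_2^2=K_{2t}(x\,;x)\;,
\label{e4.2}
\end{equation}
first for rational $t$ and then, by continuity, for all $t>0$.

\begin{prop}\label{p4.2}
If $q>q_d$ then
\[
\lim_{r\to\infty}\liminf_{n\to\infty}\int_{|y-x|\leq r2^{-n}}dy\,K_{4^{-n}}(x\,;y)=1
\]
for almost all $x\in\Omega$.
\end{prop}
\proof
We replace the coordinates by functions in the domain of $H$, as one does with harmonic
coordinates in homogenization theory \cite{Koz}.
Three standard facts are needed.
First, $S_t\varphi\to\varphi$ almost everywhere as $t\to0$ for $\varphi\in L_2$ (\cite{Ste},
Section~III.3).
Secondly, $\sup_{t>0}t^{-1}\int^t_0ds\,S_s\varphi$ is finite almost everywhere for non-negative
$\varphi\in L_1$ (\cite{DS}, Section~VIII.7).
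Thirdly, if $w\in W^{1,1}(\Ri^d)$ then
\begin{equation}
|w(y)-w(z)|\leq a\,|y-z|\,\big((M|\nabla w|)(y)+(M|\nabla w|)(z)\big)
\label{e4.3}
\end{equation}
for all $y,z$ outside a null set, with $a$ depending only on $d$ (see \cite{Haj}).

Let $U$ be a ball with closure in $\Omega$.
Choose $\xi\in C_c^\infty(\Omega\,;\Ri^d)$ with $\xi(y)=y$ on $U$ and set
$\Phi=(I+\varepsilon H)^{-1}\xi$, componentwise.
Then $\Phi$ and $H\Phi=\varepsilon^{-1}(\xi-\Phi)$ are bounded.
As $\varepsilon\to0$ one has $\Phi\to\xi$ in $D(h)$ and so $\|\nabla(\Phi-\xi)\|_1\to0$ by
(\ref{e2.1}).
Apply (\ref{e4.3}) to $\Phi-\xi$ and use the weak type $(1,1)$ estimate for $M$.
It follows that for small $\varepsilon$ there is a set $V\subseteq U$, with $|U\backslash V|$ as
small as we please, such that
\begin{equation}
|\Phi(y)-\Phi(z)|\geq|y-z|/2\qquad\mbox{for all }y,z\in V\;.
\label{e4.4}
\end{equation}
It suffices to prove the proposition for almost all $x\in V$.

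Let $u$ be a component of $\Phi$.
If $\psi\in D(h)$ is bounded then the Leibniz rule gives $h(u^2,\psi)=2\,(uHu-\Gamma(u),\psi)$.
Taking $\psi=S_s\varphi$ with $\varphi$ bounded, and integrating over $s$, one finds
\[
S_tu^2-u^2=2\int^t_0ds\,S_s(\Gamma(u)-uHu)\;.
\]
Since $S_t\one\leq\one$ it follows that, for almost all $x$ and all $t=4^{-n}$,
\begin{eqnarray*}
\int dy\,K_t(x\,;y)\,(u(y)-u(x))^2&\leq&\big(S_tu^2-u^2-2u\,(S_tu-u)\big)(x)\\
&\leq&2\Big(\int^t_0ds\,S_s\Gamma(u)\Big)(x)+4\,t\,\|u\|_\infty\|Hu\|_\infty\;.
\end{eqnarray*}
But $\Gamma(u)\in L_1$.
So the sum of the right hand sides over the components is at most $\kappa(x)\,t$ with $\kappa$
finite almost everywhere.
Then (\ref{e4.4}) and Chebyshev's inequality give
\[
\int_{|y-x|\leq rt^{1/2}}dy\,K_t(x\,;y)\geq(S_t\one_V)(x)-4\,\kappa(x)\,r^{-2}
\]
for almost all $x\in V$.
Finally $(S_t\one_V)(x)\to1$ almost everywhere on $V$.
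\qed

\section{The local Weyl law}\label{S5}

Let
\[
g^x_t(y)=(4\pi t)^{-d/2}\,(\det C(x))^{-1/2}\,e^{-y\cdot C(x)^{-1}y/(4t)}
\]
denote the heat kernel for the constant coefficients $C(x)$.
The main result is the following.

\begin{thm}\label{t5.1}
Let $\Omega$ be a bounded open subset of $\Ri^d$, $d\geq2$, and assume $(\ref{e1.4})$ with $q\geq1$
and $q>q_d$.
Then for almost all $x\in\Omega$ one has $K_t(x\,;\cdot\,)\in L_2$ for all $t>0$ and
\begin{equation}
\lim_{t\to0}t^{d/4}\,\|K_t(x\,;x+\cdot\,)-g^x_t\|_2=0\;.
\label{e5.1}
\end{equation}
Consequently $(\ref{e1.2})$ and $(\ref{e1.3})$ are valid for almost all $x\in\Omega$.
\end{thm}
\proof
Fix $x\in G$ at which the conclusions of Sections~\ref{S3} and \ref{S4} hold and which is a Lebesgue
point, in the $L_2$-sense, of $C^{1/2}$ and $C^{-1/2}$.
After removing another null set we may also assume that
\begin{equation}
4^n\int^{s4^{-n}}_{s'4^{-n}}dt\,(K_t(x\,;\cdot\,),\one_Q)\leq e^s\,(R_n\one_Q)(x)
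\label{e5.2}
\end{equation}
for all $n$, all dyadic cubes $Q$ and all rational $s>s'>0$.
Constants may now depend on $x$.
Write $g_s=g^x_s$ and
\[
u_{n,s}(y)=2^{-nd}\,K_{s4^{-n}}(x\,;x+2^{-n}y)\;.
\]
These functions are non-negative and have integral at most one.
By Theorem~\ref{t4.1} and (\ref{e4.2}) they are bounded in $L_2$, uniformly in $n$ and for $s$
bounded away from zero.
Furthermore $u_{n,s}=S^{(n)}_{s-\delta}u_{n,\delta}$ for $\delta<s$, where $S^{(n)}$ is the
semigroup with coefficients $C(x+2^{-n}\,\cdot\,)$ on $2^n(\Omega-x)$.
Lemma~\ref{l2.1} shows that $S^{(n)}_s$ converges strongly to convolution with $g_s$.
We proceed in three steps.

\smallskip

\noindent{\bf Step 1}\hspace{8pt}
We show that $u_{n,s}\to g_s$ weakly for each $s>0$.
Let $\varphi\in C_c(\Ri^d)$ and $\delta=4^{-m}<s$.
Since $u_{n,\delta}$ is bounded in $L_2$,
\[
\lim_{n\to\infty}\big((u_{n,s},\varphi)-(u_{n,\delta},g_{s-\delta}*\varphi)\big)=0\;.
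\]
Now use Proposition~\ref{p4.2} with $r=2^{m/2}$.
The lower limit in $n$ of the mass of $u_{n,\delta}$ in the ball $|y|\leq2^{-m/2}$ tends to one as
$m\to\infty$.
Moreover, $g_{s-\delta}*\varphi$ converges uniformly to the bounded continuous function
$g_s*\varphi$.
Therefore $(u_{n,s},\varphi)\to(g_s*\varphi)(0)=(g_s,\varphi)$.

\smallskip

\noindent{\bf Step 2}\hspace{8pt}
Next we show that the convergence is strong if $s$ is rational.
Let $s'\in[s/2,s\rangle$ be rational.
Let $\overline u_n$ and $\overline g$ be the averages of $u_{n,r}$ and $g_r$ over $r\in[s',s]$.
Then $\overline u_n\to\overline g$ weakly.
Apply Lemma~\ref{l2.2}, with $l\geq k_0$, to the corresponding average $f$ of
$K_{r4^{-n}}(x\,;\cdot\,)$.
Spectral theory gives $\|u_{n,s}\|_2\leq\|\overline u_n\|_2$ and
$2^{-nd}\,4^{-n}h(f)\leq a\,s^{-1}\|u_{n,s/4}\|_2^2$.
Together with (\ref{e5.2}) this leads to
\begin{equation}
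\|u_{n,s}\|_2\leq\|A'\overline u_n\|_2+a\,2^{-\eta l}+2^de^s(s-s')^{-1}Z_n(x)\;.
\label{e5.3}
\end{equation}
Here $a$ depends on $s$, and $A'$ averages over a grid of cubes of side $2^{-l}$ whose position
depends on $n$.

Let $\varepsilon_n$ be the supremum of $|(\overline u_n-\overline g,\one_Q)|$ over all cubes $Q$ of
side $2^{-l}$.
We claim that $\varepsilon_n\to0$.
The $\one_Q$ with $Q$ in a fixed ball form a precompact subset of $L_2$, so the weak convergence is
uniform on them.
Outside a large ball both functions have small mass for large $n$, because $\overline g$ has mass
one and $\overline u_n$ has mass at most one.
This proves the claim.
Hence
\[
\|A'(\overline u_n-\overline g)\|_2^2\leq2^{ld}\,\varepsilon_n\,\|\overline u_n-\overline g\|_1\to0\;.
\]
But $\|A'\overline g\|_2\leq\|\overline g\|_2\leq\|g_{s'}\|_2$, and $Z_n(x)\to0$ by
Proposition~\ref{p3.1}.
Thus (\ref{e5.3}) gives $\limsup_n\|u_{n,s}\|_2\leq\|g_{s'}\|_2+a\,2^{-\eta l}$.
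Let $l\to\infty$ and then $s'\to s$.
One obtains $\limsup_n\|u_{n,s}\|_2\leq\|g_s\|_2$.
In view of Step~1 this means that $u_{n,s}\to g_s$ in $L_2$.

\smallskip

\noindent{\bf Step 3}\hspace{8pt}
For $s\in[1,4]$ one has $\|\partial_su_{n,s}\|_2\leq a\,\|u_{n,1/2}\|_2$.
So the maps $s\mapsto u_{n,s}$ are equicontinuous and the convergence is uniform on $[1,4]$.
This is (\ref{e5.1}).
Since $\|g^x_t\|_2^2=g^x_{2t}(0)$ one deduces (\ref{e1.3}) from (\ref{e4.2}).
Then (\ref{e1.2}) follows from Karamata's theorem.
Finally the sets $G=G_N$ cover almost all of $\Omega$.
\qed

Although the counting function can be infinite, the global law is restored by deleting a set of
small measure.

\begin{cor}\label{c5.2}
Under the hypotheses of Theorem~$\ref{t5.1}$ there is for each $\varepsilon>0$ a compact set
$F\subset\Omega$ with $|\Omega\backslash F|<\varepsilon$ such that
\[
\lim_{\lambda\to\infty}\lambda^{-d/2}\,{\rm Tr}(\one_FP_\lambda\one_F)
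=(2\pi)^{-d}\,\omega_d\int_F(\det C)^{-1/2}<\infty\;.
\]
\end{cor}
\proof
By Egorov's theorem one can choose $F$ such that $(\det C)^{-1/2}$ is bounded on $F$ and the
convergence in (\ref{e1.2}) is uniform on $F$.
Now integrate over $F$.
\qed

\section{Localization}\label{S6}

So far $\|C^{-1}\|^q$ was integrable over the whole domain.
Where the coefficients are bounded the wave equation allows one to dispense with this global
hypothesis.

In this section $\Omega$ is an arbitrary open subset of $\Ri^d$ and $C$ is locally integrable and
positive semidefinite.
The form $h$ need not be closable.
Let $h_\varepsilon$ be the closure of the form on $C_c^\infty(\Omega)$ with coefficients
$C+\varepsilon I$ and let $H_\varepsilon$ be the associated operator.
As $\varepsilon\to0$ the $H_\varepsilon$ converge in the strong resolvent sense to a positive
self-adjoint operator $H$, and $H$ corresponds to the closure of $h$ whenever the latter exists
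(\cite{Sim}, Theorem~3.2).
The diagonal values are defined as in Section~\ref{S2}.

\begin{thm}\label{t6.1}
Let $U\subseteq\Omega$ be open.
Assume that $\|C\|\in L_{\infty,{\rm loc}}(U)$ and $\|C^{-1}\|\in L_{q,{\rm loc}}(U)$ with $q\geq1$
and $q>q_d$.
Then $(\ref{e1.2})$ and $(\ref{e1.3})$ are valid for almost all $x\in U$.
\end{thm}
\proof
The argument adapts the comparison of kernels of Robinson and Sikora \cite{RS}, Section~4, which is
based on finite propagation speed (see also \cite{CGT} \cite{Sik}).
We may assume that $U$ is a ball, with closure in $\Omega$, on which $C$ is bounded and
$\|C^{-1}\|^q$ is integrable.
Let $H^U$ and $H^U_\varepsilon$ be the Dirichlet operators on $U$ and let $V$ be a smaller
concentric ball.

For $\varepsilon\leq1$ the wave equation of $H^U_\varepsilon$ has Euclidean speed at most
$(1+\sup_U\|C\|)^{1/2}$.
So there is a $\rho>0$, independent of $\varepsilon$, such that
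$w(s)=\cos(s(H^U_\varepsilon)^{1/2})\varphi$ is supported in a fixed compact subset of $U$ for
$|s|\leq\rho$ and $\varphi\in C_c^\infty(V)$.
On multiplying $\psi\in D(h_\varepsilon)$ by a cut-off function one sees that
$\partial_s^2(w,\psi)=-h_\varepsilon(w,\psi)$.
Hence $w(s)=\cos(sH_\varepsilon^{1/2})\varphi$.
In the limit $\varepsilon\to0$ one obtains
\[
\cos(sH^{1/2})\one_V=\cos(s(H^U)^{1/2})\one_V\qquad\mbox{for }|s|\leq\rho\;.
\]

Let $\delta\in\langle0,1/10\rangle$ be rational.
Choose a real even Schwartz function $\Psi$, whose Fourier transform has compact support, with
$|\Psi(\lambda)-e^{-\lambda^2}|\leq\delta\,(1+\lambda^2)^{-d}$.
By Fourier inversion, and taking adjoints, $\one_V\Psi((tH)^{1/2})=\one_V\Psi((tH^U)^{1/2})$ for
small $t$.
Therefore
\begin{equation}
[\Psi((tH)^{1/2})](x)=[\Psi((tH^U)^{1/2})](x)
\label{e6.1}
\end{equation}
for almost all $x\in V$ and all small rational $t$.
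In addition, for either operator,
\[
[(I+tH)^{-d}](x)^2=2d\int^\infty_0ds\,(1+s)^{-2d-1}\,e(x\,;s/t)\;.
\]

Theorem~\ref{t5.1} applies to $H^U$.
Thus $[(I+tH^U)^{-d}](x)$, and with it the right hand side of (\ref{e6.1}), is $O(t^{-d/4})$.
Since $\Psi\geq1/4$ on $[0,1]$ it follows that the spectral function of $H$ satisfies
$e(x\,;1/t)=O(t^{-d/2})$.
Hence $[(I+tH)^{-d}](x)=O(t^{-d/4})$.
Now (\ref{e6.1}) and the triangle inequality give
\[
\big|[e^{-tH}](x)-[e^{-tH^U}](x)\big|
\leq\delta\,\big([(I+tH)^{-d}](x)+[(I+tH^U)^{-d}](x)\big)\leq\delta\,\kappa(x)\,t^{-d/4}
\]
for small rational $t$, with $\kappa(x)$ independent of $\delta$.
Since $\delta$ is arbitrary (\ref{e1.3}) holds along rational $t$.
The restriction on $t$ is removed by monotonicity, and (\ref{e1.2}) follows as before.
\qed

\section{Examples in high dimensions}\label{S7}

We next show that $q_d$ is the correct exponent.
The construction uses traps of the kind which cause anomalous decay for random walks
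\cite{BBHK} \cite{Bou} \cite{ADS}.

Let $\Omega=\langle0,1\rangle^d$.
Let ${\cal X}_q$ be the set of measurable $c\colon\Omega\to\langle0,1]$ with $c^{-1}\in L_q$.
It is a complete metric space for the distance $\|c^{-1}-\tilde c^{-1}\|_q$.
Each $c\in{\cal X}_q$ determines an operator (\ref{e1.1}) with $C=c\,I$.

\begin{thm}\label{t7.1}
Let $d\geq7$ and $1\leq q<q_d$.
Then for all $c$ in a dense $G_\delta$-subset of ${\cal X}_q$ one has $K_t(x\,;x)=\infty$ for almost
all $x\in\Omega$ and all $t>0$.
In particular $(\ref{e1.2})$ and $(\ref{e1.3})$ fail almost everywhere.
\end{thm}

First we examine a single trap.

\begin{lemma}\label{l7.2}
Let $d\geq5$ and let $c\in{\cal X}_q$ be bounded away from zero.
Suppose that the closure of the ball $B(z\,;\rho)$ lies in $\Omega$, that
$\varepsilon,\gamma\in\langle0,1]$ and that $0<\ell\leq(1-\varepsilon)\rho$.
Assume $c=\gamma\,\ell^2$ on $B(z\,;\ell)$ and $c=\gamma$ on the rest of $B(z\,;\rho)$.
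Then there is a unit vector $\varphi\in L_2(\Omega)$ such that
\[
S_t\varphi\geq a\,\varepsilon\,e^{-\lambda t}\,\ell^{d/2}\rho^{2-d}
\]
on $B(z\,;(1-\varepsilon)\rho)$ for all $t>0$, where $a,\lambda>0$ depend only on $d$.
\end{lemma}
\proof
Set $\beta(r)=\ell^2$ for $r<\ell$ and $\beta(r)=1$ otherwise.
Define
\[
\phi(y)=\int^\rho_{|y-z|}dr\,\frac{(r\wedge(\ell/2))^d}{d\,\beta(r)\,r^{d-1}}
\]
on $B(z\,;\rho)$ and $\phi=0$ elsewhere.
Then $\phi$ is Lipschitz, and $-\nabla\cdot c\,\nabla\phi$ equals $\gamma\,\one_{B(z;\ell/2)}$ minus
a positive measure on the sphere $|y-z|=\rho$.
The part of the integral between $\ell/2$ and $\ell$ shows that $\phi\geq\lambda^{-1}$ on
$B(z\,;\ell/2)$ with $\lambda=d\,2^{d+1}$.
Hence
\begin{equation}
h(\phi,\psi)\leq\lambda\,(\phi,\psi)
\label{e7.1}
\end{equation}
for all non-negative $\psi\in D(h)$.
Replacing $\psi$ by $S_t\psi$ one sees that $e^{\lambda t}(\phi,S_t\psi)$ increases with $t$.
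Thus $S_t\phi\geq e^{-\lambda t}\phi$.

Next, $\phi\leq a$ on $B(z\,;\ell)$ and $\phi(y)\leq a\,\ell^d|y-z|^{2-d}$ outside this ball.
Since $d\geq5$ it follows that $\|\phi\|_2\leq a\,\ell^{d/2}$.
Finally $\phi\geq d^{-1}2^{-d}\varepsilon\,\ell^d\rho^{2-d}$ on $B(z\,;(1-\varepsilon)\rho)$.
So $\varphi=\phi/\|\phi\|_2$ has the required property.
\qed

\noindent{\bf Proof of Theorem~\ref{t7.1}}\hspace{8pt}
For $m\in\Ni$ let ${\cal U}_m$ consist of those $c\in{\cal X}_q$ for which there are finitely many
unit vectors $\varphi_i$ with
\begin{equation}
|\{x\in\Omega:\max_i|(S_m\varphi_i)(x)|>m\}|>1-1/m\;.
\label{e7.2}
\end{equation}
Almost everywhere on the set in (\ref{e7.2}) one has $K_t(x\,;x)\geq[S_m](x)^2>m^2$ for all
$t\leq2m$.
Hence the conclusion of the theorem holds for each $c\in\bigcap_m{\cal U}_m$.
By Baire's theorem it is enough to prove that each ${\cal U}_m$ has dense interior.
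But convergence in ${\cal X}_q$ implies $L_2$-convergence of $c^{\pm1/2}$.
So, by Lemma~\ref{l2.1}, each $c\in{\cal U}_m$ which is bounded away from zero is an interior point.
It remains to show that such $c$ are dense.

Let $c_0\in{\cal X}_q$ be constant on each dyadic cube of some fixed side.
These functions are dense in ${\cal X}_q$.
Choose finitely many disjoint closed balls in $\Omega$, and an $\varepsilon\in\langle0,1\rangle$,
such that the concentric balls with radii reduced by the factor $1-\varepsilon$ have total volume
larger than $1-1/m$.
Let $r=2^{-j}$ with $j$ large and place a copy of this configuration, scaled by $r$, in each dyadic
cube of side $r$.
One obtains at most $a\,r^{-d}$ disjoint balls.
Their radii are comparable with $r$ and $c_0$ is constant on each of them.

The condition $q<q_d$ is equivalent to $d^2<2(d-2)(d-2q)$.
Hence there is an $\alpha$ with
\[
1<d/(d-2q)<\alpha<2(d-2)/d\;.
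\]
Set $\ell=r^\alpha$.
Define $c=\ell^2c_0$ within distance $\ell$ of the centre of each ball and $c=c_0$ elsewhere.
Then, as $r\to0$,
\[
\|c^{-1}-c_0^{-1}\|_q^q\leq a\,r^{\alpha(d-2q)-d}\to0
\qquad\mbox{and}\qquad
\ell^{d/2}r^{2-d}=r^{\alpha d/2+2-d}\to\infty\;.
\]
The first relation shows that $c\to c_0$.
The second, combined with Lemma~\ref{l7.2}, shows that $c\in{\cal U}_m$ for small $r$.
\qed

\section{Concluding remarks}\label{S8}

The range $q_d<q<d/2$ really separates the two forms of Weyl's law.
If $1\leq q<d/2$ take disjoint balls in $\Omega$ with radii $\ell_i\leq1$ such that
$\sum_i\ell_i^{d-2q}<\infty$.
Set $C=\ell_i^2I$ on the $i$-th ball and $C=I$ elsewhere.
Then (\ref{e1.4}) holds.
The balls support an infinite orthonormal family on which $h$ is bounded, so the resolvent of $H$ is
not compact.
Nevertheless, if $q>q_d$ the spectral function is finite and obeys (\ref{e1.2}) almost everywhere.

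The restriction $q\geq1$ has a different source.
It ensures that the form is closable, and for $q<1$ this can already fail in one dimension (see
\cite{FOT}, Section~3.1).

Finally, Theorems~\ref{t5.1} and \ref{t7.1} cover every $q\geq1$ if $d\leq6$, and every $q\geq1$
other than $q_d$ if $d\geq7$.
At $q=q_d$ there is no admissible choice of $b$ and $\eta$ in (\ref{e3.1}), nor of $\alpha$ in
Section~\ref{S7}.
We do not know whether the local law holds at this value.

\end{document}
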